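\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}
\title{Contact manifolds without deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D55; Secondary 53D10}
\keywords{Contact manifolds, Reeb flows, Poisson algebras, deformation quantization, quantum anomalies}

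\begin{abstract}
We prove that every cooriented contact structure in dimension at least five has a contact form whose Poisson algebra of classical observables admits no deformation quantization. The obstruction arises at the second order, the lowest possible, and no locality or continuity of the product is assumed. On spheres, such forms exist arbitrarily $C^\infty$-close to the standard one. We also show that the character introduced by Elfimov and Sharapov vanishes for every contact manifold.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ES1}, Elfimov and Sharapov posed the problem of quantizing a contact manifold $(M,\lambda)$, that is, of deforming the Poisson algebra $C^\infty_\xi(M)$ of functions invariant under the Reeb field $\xi$. Adapting Fedosov's method \cite{Fed}, they constructed a product $\ast$ and a deformation $\Delta$ of the operator $\xi$ such that $(\ker\Delta,\ast)$ is an associative algebra. This solves the problem whenever each classical observable extends to an element of $\ker\Delta$. The extension may be obstructed, and their analysis of the obstructions led to an invariant of $(M,\lambda)$ called the character.

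The obstructions vanish if the Reeb flow preserves a connection \cite[Sec.~5]{ES1}, and also for the Wick-type quantization of Sasakian manifolds \cite{ES2}. Examples in which observables are lost were given by Bordemann, Herbig and Waldmann \cite[Sec.~7]{BHW} and by Elfimov and Sharapov \cite{ES3}, in the closely related setting of reduction by one constraint. These examples show the failure of a particular scheme. In the first the reduced space is a symplectic manifold, and in the second the observables commute, so in both cases the Poisson algebra itself can be quantized. There remains the question whether $C^\infty_\xi(M)$ always has \emph{some} deformation quantization. The algebra of functions on a Poisson manifold always has one \cite{Kon}, whereas Mathieu \cite{Mat} found abstract Poisson algebras that have none.

We answer this question in the negative in all dimensions $2m+1\geq5$ and for all cooriented contact structures (Theorem \ref{main}). After a small rescaling of $\lambda$ inside an arbitrary open set, the algebra $C^\infty_\xi(M)$ has no associative deformation in the direction of its bracket, even modulo $\nu^3$. The coefficients of the deformation are allowed to be arbitrary bilinear maps. Thus the anomaly cannot be removed by changing the connection, the Weyl curvature or the ordering, nor by giving up the operator $\Delta$, differential operators, or continuity. It occurs already for strictly convex energy surfaces in $\R^6$ that are $C^\infty$-close to that of the isotropic oscillator. Our examples are smooth and make essential use of flat functions. The question for general smooth forms in dimension three is not settled here.

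The idea is to build a Reeb flow whose observables contain a Casimir variable $t$, with the levels $t=\pm\ep$ glued by the shear $p\mapsto p+q$ and the levels $t=\pm2\ep$ glued by the shear $p\mapsto p+q^2$. The second shear, unlike the first, acquires a quantum correction on cubic observables; this is the familiar effect behind Groenewold's theorem \cite{Gro}. For a suitable observable the correction is of size $\ep^2$. It has to be matched by a third finite difference of a smooth function, which is $O(\ep^3)$. Infinitely many copies of the construction with $\ep\to0$ give a contradiction.

In Sec.~2 we state the theorem and its corollaries. Sec.~3 deals with the algebras defined by the two gluings, and Sec.~4 realizes them by a Reeb flow. The proof is completed in Sec.~5. In Sec.~6 we show that the character is always zero, so that it cannot detect the anomaly, and we comment on dimension three.

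\section{Contact manifolds and their observables}

Let $(M,\lambda)$ be a contact manifold of dimension $2m+1$ with Reeb field $\xi$. Denote by $A(M,\lambda)$ the algebra of smooth complex-valued functions $f$ with $\xi f=0$. The Jacobi bracket makes it a Poisson algebra. On a hypersurface transverse to $\xi$, this bracket is the Poisson bracket of the symplectic form $d\lambda$.

\begin{definition}
A {\it second-order quantization} of a Poisson algebra $A$ over $\C$ is an associative $\C[\nu]$-bilinear product on $\A=A[\nu]/(\nu^3)$ of the form
$$
a\ast b=ab+\nu C_1(a,b)+\nu^2C_2(a,b)\,,\qquad C_1(a,b)-C_1(b,a)=\{a,b\}\,,
$$
where $C_1,C_2:A\times A\to A$ are arbitrary bilinear maps.
\end{definition}

Every formal deformation quantization, real or complex, yields a second-order one. A factor $i$ in front of the bracket is absorbed by rescaling $\nu$. Modulo $\nu^2$ a product always exists, namely $ab+\frac\nu2\{a,b\}$.

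\begin{theorem}\label{main}
Let $(M,\lambda)$ be a contact manifold of dimension at least five and let $U\subset M$ be a nonempty open set. There is a real function $g\in C^\infty_c(U)$ such that $A(M,e^g\lambda)$ admits no second-order quantization. The function $g$ can be chosen arbitrarily small
\begin{enumerate}
\item in the $C^0$-topology, in all cases;
\item in the $C^1$-topology, if $U=M$ is a closed manifold;
\item in the $C^\infty$-topology, if $U$ contains a closed characteristic whose return map is the identity.
\end{enumerate}
\end{theorem}

\begin{cor}
For these contact forms, every pair $(\ast,\Delta)$ in the sense of \cite[Def.~4.1]{ES1}, as well as every Wick-type pair in the sense of \cite{ES2}, has an unquantizable classical observable.
\end{cor}

\begin{proof}
Otherwise the classical limit $\ker\Delta\to\ker\xi$ has a linear section. Its $\nu$-linear extension is an isomorphism $(\ker\xi)[\![\nu]\!]\to\ker\Delta$. Pulling back $\ast$ gives a deformation quantization of $\ker\xi$.
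\end{proof}

\begin{cor}
For every $m\geq2$ there are strictly convex hypersurfaces in $\R^{2m+2}$, arbitrarily $C^\infty$-close to the unit sphere, whose Poisson algebras of smooth first integrals admit no second-order quantization.
\end{cor}

\begin{proof}
Apply part (3) to the standard form $\lambda$ on the sphere. The Liouville form pulls back to $e^g\lambda$ under the embedding $z\mapsto e^{g(z)/2}z$.
\end{proof}

\section{Twisted nodal algebras}

Let $m\geq2$ and let $\Sigma=(\R/2\pi\Z)\times\R\times\R^{2m-4}$, with coordinates $x=(p,q,y)$. We give $\Sigma$ the sum $\omega_\Sigma$ of $dp\wedge dq$ and the standard symplectic form in $y$. The shears
$$
\psi_1(p,q,y)=(p+q,q,y)\,,\qquad \psi_2(p,q,y)=(p+q^2,q,y)
$$
are commuting symplectomorphisms preserving $R=q^2+|y|^2$. Put
$$
\Omega=\{(t,x)\in\R\times\Sigma\;|\;|t|<2,\ R<\rho\}\,,\qquad \delta_n=e^{-n^2},\qquad \ep_n=e^{-n^3}\qquad(n\geq n_0)\,.
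$$
The constants $0<\rho<1$ and $n_0\geq2$ will be fixed in Sec.~4. We often drop the index $n$. The line $x=0$ is called the {\it axis}, and the four values $t=\pm\ep,\pm2\ep$ are called the {\it nodes}. Define
\begin{equation}\label{Bn}
B_n=\big\{F\in C^\infty(\Omega)\;\big|\;F(j\ep_n,x)=F(-j\ep_n,\psi_jx)\ \text{ for } j=1,2\big\}\,.
\end{equation}
This is a Poisson algebra for the bracket $\{\,\cdot\,,\,\cdot\,\}_\Sigma$. It contains all functions vanishing at the nodes and all functions of $(t^2,q,y)$.

A sequence of functions is called {\it bounded} if each derivative is bounded on compact sets uniformly in $n$. Let $\B$ be the algebra of bounded sequences $F=(F_n)$ with $F_n\in B_n$. Let $\B_0\subset\B$ be the ideal of sequences $\delta F=(\delta_nF_n)$, where $F\in\B$ and all $F_n$ are supported in one compact subset of $\Omega$.

Put $\theta=(t^2-\ep^2)(t^2-4\ep^2)$. For $j=1,2$ let $\Lambda_j(t)$ be the cubic polynomial equal to $1$ at $j\ep$ and to $0$ at the other nodes. The sequences $\theta$ and $\ep^3\Lambda_j$ are bounded. The functional
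$$
\D u=\big(u(2\ep)-u(-2\ep)\big)-2\big(u(\ep)-u(-\ep)\big)
$$
vanishes exactly when $u$ agrees at the nodes with a polynomial of degree at most two. On a compact interval containing the nodes we have
\begin{equation}\label{est}
|\D u|\leq C\ep^3\|u\|_{C^3}\,,\qquad \|u\|_{C^k}\leq\|\theta u\|_{C^{k+4}}
\end{equation}
for all smooth $u$, with an absolute constant $C$. The first estimate is Taylor's formula. For the second, apply four times the identity $u(t)=\int_0^1v'(c+s(t-c))\,ds$, where $v=(t-c)u$.

\begin{lemma}\label{LU}
For $k=2,4$ there is a sequence $U^{k}\in\B$ such that $U_n^k=O(|x|^{k-1})$ along the axis and $\partial_p^{k-1}U^k_n(-2\ep,0)=2\,k!\,\ep^2$.
\end{lemma}

\begin{proof}
Take a periodic function $\varphi(p)$ equal to $p^k$ near $0$. The functions
$$
u_1=q^{-1}(\psi_2^\ast-1)\varphi\,,\qquad u_2=2q^{-1}(\psi_1^\ast-1)\varphi
$$
are smooth and $O(|x|^{k-1})$, and $u_2|_{q=0}=2\varphi'$. Since the shears commute and preserve $q$, we have $(\psi_2^\ast-1)u_2=2(\psi_1^\ast-1)u_1$. Hence there is a function $U(t,x)$, quadratic in $t$, with $U(-j,\cdot)=u_j$ and $U(j,\cdot)=\psi_j^\ast u_j$ for $j=1,2$. Set $U^k_n=\ep^2U(t/\ep,x)$.
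\end{proof}

The next lemma will serve to remove the first-order quantum corrections.

\begin{lemma}\label{Ljet}
Let $G_n\in B_n$ be such that the sequences $G_n(t,0)$ and $\partial_xG_n(t,0)$ are bounded on $[-\frac12,\frac12]$. Then there is $\tilde G\in\B$, supported in one compact subset of $\Omega$, with $\tilde G_n-G_n=O(|x|^2)$ for $|t|\leq\frac14$.
\end{lemma}

\begin{proof}
Write $G_n=\beta_0(t)+\beta_p(t)p+\beta_q(t)q+\beta_y(t)\cdot y+O(|x|^2)$. By (\ref{Bn}), each of $\beta_0,\beta_p,\beta_y$ takes equal values at $j\ep$ and $-j\ep$, while
$$
\beta_q(2\ep)=\beta_q(-2\ep)\,,\qquad \beta_q(\ep)=\beta_q(-\ep)+\beta_p(\ep)\,.
$$
Therefore
\begin{equation}\label{bp}
\beta_p(\pm\ep)=-\tfrac12\D\beta_q=O(\ep^3)\,.
\end{equation}
As $\beta_p(2\ep)+\beta_p(-2\ep)-\beta_p(\ep)-\beta_p(-\ep)=O(\ep^2)$, we also get $\beta_p(\pm2\ep)=O(\ep^2)$. Subtracting $c_nU^2_n$ from $G_n$, with bounded constants $c_n$, we can arrange that $\beta_p(\pm2\ep)=0$. The new sequence satisfies the hypothesis of the lemma, so (\ref{bp}) still holds. The function
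$$
\beta_0+\beta_p\sin p+\beta_qq+\beta_y\cdot y-\beta_p(\ep)\Lambda_1(t)\big(\sin p+q-\sin(p+q)\big)
$$
now obeys both conditions (\ref{Bn}) and has the required $1$-jet. By (\ref{bp}), it forms a bounded sequence for $|t|\leq\frac12$. It remains to add back $c_nU_n^2$ and to multiply by a fixed cutoff function of $(t^2,R)$.
\end{proof}

\section{Construction of the contact form}

\begin{proposition}\label{real}
In the setting of Theorem \ref{main} there are a function $g$, as small as stated there, and constants $\rho$, $n_0$ with the following property. For $A=A(M,e^g\lambda)$ there exist algebra homomorphisms
$$
r=(r_n):A\to\B\,,\qquad e:\B_0\to A
$$
such that $r(1)=1$, $re=\mathrm{id}$, and for all $f,h\in A$ and $F\in\B_0$:
\begin{enumerate}
\item[(a)] $r_n\{f,h\}=4^n\{r_nf,r_nh\}_\Sigma$;
\item[(b)] $f\,e(F)=e(rf\cdot F)$ if every $F_n$ vanishes at the nodes;
\item[(c)] $f\,e(F)-e(rf\cdot F)\in(\ker r)^3$ if only one $F_n$ is nonzero.
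\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: a function with four plateaus.} Consider the cylinder $\R\times\R/2\pi\Z$ with coordinates $(t,\vartheta)$. For $j=\pm1,\pm2$ let $d_j$ be the distance to the point $(j,\pi)$, and let $D_j=\{d_j\leq\frac14\}$. Choose smooth functions $\beta,b,\zeta$ of one variable as follows.
\begin{itemize}
\item $\beta$ is nondecreasing, vanishes exactly on $(-\infty,\frac14]$, and equals $1$ on $[\frac13,\infty)$.
\item $b(\vartheta)\in[0,1]$ vanishes near $0$ and equals $1$ on $[\pi-1,\pi+1]$.
\item $\zeta(t)$ vanishes on $[-3,3]$, has positive derivative elsewhere, and equals $t$ for $|t|\geq4$.
\end{itemize}
Put $\sigma=j+(t-j)\beta(d_j)$ where $d_j\leq\frac13$, and $\sigma=t$ elsewhere. Define
$$
\tau_\ep=(1-b)\,t+b\,(\zeta+\ep\sigma)\,.
$$
These functions form a bounded sequence. We have $\tau_\ep=t$ near $\vartheta=0$, $\tau_\ep=j\ep$ on $D_j$, $\partial_t\tau_\ep>0$ off the four discs, and $|\tau_\ep|\geq|t|$ for $|t|\geq4$. If $c$ is not a node, the level $\{\tau_\ep=c\}$ is a circle which misses the discs and meets the line $\vartheta=0$ once.

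\smallskip
{\it Step 2: a symplectic domain.} For $j=1,2$ attach an orientable handle along smaller discs inside $D_j$ and $D_{-j}$. This replaces $D_j\cup D_{-j}$ by a closed annulus $Z_j$ with the same boundary. The resulting surface $S$ has genus two and two ends. We identify it with the curve $\{z_2^2=z_1^6-1\}\subset\C^2\subset\C^m$ and give it the induced area form $\omega_S$.

Cut $S\times\Sigma$ along the core circles of $Z_1$ and $Z_2$ and reglue it, so that transport across $Z_j$ from $\partial D_j$ to $\partial D_{-j}$ is $\psi_j$. We obtain a flat bundle $X\to S$ with symplectic form locally equal to $\omega_S+\omega_\Sigma$. The functions $q$, $y$, $R$ are defined on all of $X$. Let $X_0\subset X$ be the compact part with $R\leq3\rho$ lying over the complement of the ends $\{|t|>5\}$. We claim that, for small $\rho$, there is a symplectic embedding $\iota:X_0\to\R^{2m}$.

Choose functions $h_j$ on the cut surface, locally constant near the cuts and with a unit jump across the $j$th cut only, so that $p'=p+qh_1+q^2h_2$ is defined globally on $X$. In the coordinates $(p',q,y)$ we have $X=S\times\Sigma$, and the symplectic form differs from the product form by $-(q\,dh_1+q^2dh_2)\wedge dq$. This difference vanishes at all points of $\{R=0\}$. By Moser's argument, the two forms are equivalent near any compact part of that set. Next, the normal bundle of $S$ in $\C^m$ is trivial. By the symplectic neighbourhood theorem \cite[Ch.~3]{MS}, the product of a compact part of $S$ with a small ball in $\R^{2m-2}$ embeds symplectically in $\R^{2m}$. Finally, a thin neighbourhood of the circle $\{R=0\}\subset\Sigma$ embeds in that ball by means of polar coordinates. This proves the claim and fixes $\rho$. Note that $X_0$ and $\iota$ do not depend on $\ep$.

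\smallskip
{\it Step 3: a Hamiltonian and its invariants.} Choose a smoothly embedded closed disc $E_j\subset Z_j$ that touches both boundary circles of $Z_j$, and identify it with $\{z\in\C\,|\,|z|\leq1\}$. Let $K_j$ equal $\exp(-1/(1-|z|^2))$ inside $E_j$ and zero elsewhere. The function $\tau_\ep^2$ extends smoothly to $S$ by the constant $j^2\ep^2$ on $Z_j$. Put
$$
H_\ep=\kappa(R)\big(k(\tau_\ep^2)+K_1+K_2\big)\,,
$$
where $k(u)=u$ for $u\leq4$, $k(u)=0$ for $u\geq9$, $\kappa=1$ for $R\leq\rho$, and $\kappa=0$ for $R\geq2\rho$. This function is supported in the interior of $X_0$.

In the region $R<\rho$ the flow of $H_\ep$ is the horizontal lift of a flow on $S$. The circles $\{\tau_\ep=c\}$, with $0<|c|<2$ not a node, and the circles $\{|z|=c\}\subset E_j$, with $0<c<1$, are periodic orbits of the latter flow. The bundle has trivial holonomy along them. Fix a countable dense family of these circles, and call a number $T$ {\it generic} if it is an irrational multiple of each of their periods. Only countably many numbers are not generic.

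Let a smooth function $f$ on $X_0$ be invariant under the time-$T$ map of $H_\ep$, with $T$ generic. By continuity, for $R<\rho$ it is constant along the horizontal lifts of all the above circles and of $\partial E_j$. Denote by $F\in C^\infty(\Omega)$ the restriction of $f$ to the line $\vartheta=0$. Then, again by continuity,
\begin{equation}\label{fF}
f=F(\tau_\ep,x)\qquad\text{for }R<\rho\text{ over }\{\tau_\ep^2<4\}\setminus\mathrm{int}(Z_1\cup Z_2)\,.
\end{equation}
The curve $\partial E_j$ joins $\partial D_j$ to $\partial D_{-j}$ with transport $\psi_j$. Hence $F\in B_n$ for $\ep=\ep_n$.

Conversely, let $F\in B_n$ have compact support. By (\ref{Bn}), the function $F(\tau_\ep,x)$ extends over $Z_1\cup Z_2$ as a horizontally constant function. The result $e_nF$ is smooth, is supported in the interior of $X_0$, and Poisson commutes with $H_\ep$. Since the sequence $\tau_\ep$ is bounded,
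\begin{equation}\label{en}
\|e_nF\|_{C^l}\leq C_l\|F\|_{C^l}\qquad\text{with $C_l$ independent of $n$.}
\end{equation}

\smallskip
{\it Step 4: a periodic tube.} We next arrange that $U$ contains a tube $(\R/L\Z)\times V$, with $V\subset\R^{2m}$ a ball about the origin, on which the contact form is $\lambda_0=ds+\alpha$. Here $s\in\R/L\Z$ and $\alpha$ is the radial Liouville form.

In case (3) no change of $\lambda$ is needed. Indeed, the return map $\phi$ of a transversal is the identity, and the differential of the return time is $\phi^\ast\lambda-\lambda=0$. So the flow-out of a small Darboux ball in the transversal is such a tube, after shifting $s$ by a function on the ball.

In the other cases, take an embedded closed curve $\gamma\subset U$ with $\lambda(\dot\gamma)=1$; there is one in every Darboux chart. By the neighbourhood theorem for contact submanifolds \cite[Sec.~2.5]{Gei}, there are tubular coordinates around $\gamma$ in which $\lambda=e^u\lambda_0$ and $u|_\gamma=0$. Along $\gamma$ we have $du=-i_{\dot\gamma}d\lambda$. Cut $u$ off by a rescaled bump function of the distance to $\gamma$, and divide $\lambda$ by the exponential of the result. As the radius of the cutoff tends to zero, the exponent tends to zero in $C^0$, and its $C^1$-norm is at most $C\sup|i_{\dot\gamma}d\lambda|+o(1)$, with $C$ depending only on the bump function. In case (2), choose $\gamma$ by closing up a recurrent Reeb orbit. Then $\dot\gamma$ is as close to $\xi$ as we wish, and the $C^1$-norm is small as well.

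\smallskip
{\it Step 5: the contact form.} After a translation, $\iota(X_0)$ lies in a shell $\{c<|\cdot|<2c\}$. The maps $\iota_n=2^{-n}\iota$ have disjoint images, which lie in $V$ for $n\geq n_0$; this fixes $n_0$. Put
$$
H=\sum_{n\geq n_0}\eta_n\,H_{\ep_n}\circ\iota_n^{-1}\,.
$$
We choose the $\eta_n>0$ so that all numbers $4^n\eta_nL$ are generic for the respective $H_{\ep_n}$, and so small that $H$ is smooth and as $C^\infty$-small as we wish. Replace $\lambda_0$ on the tube by the contact form $\lambda_0+H\,ds$. By Gray's theorem \cite[Sec.~2.2]{Gei}, applied to the linear path between the two forms, a diffeomorphism supported in the tube carries the new form to a multiple of the old one. The factor tends to $1$ in $C^\infty$ as $H\to0$. So it suffices to construct $r$ and $e$ for the new form.

Its Reeb field on the tube is proportional to $\partial_s+Y_H$, where $i_{Y_H}d\alpha=dH$. Hence the return map of $\{0\}\times V$ is the time-$L$ map of $H$. In the chart $\iota_n$ this is the time-$4^n\eta_nL$ map of $H_{\ep_n}$. For $f\in A$, let $r_nf\in B_n$ be the function assigned in Step 3 to $f(0,\iota_n(\cdot))$. These functions form a bounded sequence because $f$ is smooth. Property (a) follows from (\ref{fF}), since $\iota_n$ multiplies the symplectic form by $4^{-n}$.

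For $F\in\B_0$ put $e(F)=\sum(e_nF_n)\circ\iota_n^{-1}$. By (\ref{en}), the $C^l$-norm of the $n$th term is $O(2^{nl}\delta_n)$. So the sum is smooth on $V$ and flat at the origin. It has compact support and commutes with $H$. Regarded as an $s$-independent function and extended by zero, it belongs to $A$. Clearly, $e$ is a homomorphism and $re=\mathrm{id}$. Property (b) follows from (\ref{fF}), since under its hypothesis $e_nF_n$ vanishes over $Z_1\cup Z_2$.

To prove (c), let $J$ be the algebra of smooth functions on $X_0$ that are supported in $\{R<\rho\}$ over $Z_1\cup Z_2$ and are independent of $\arg z$ over each $E_j$. They commute with $H_\ep$, and so define elements of $\ker r$ via $\iota_n$. By Step 3, the difference in (c) is one of these elements. Thus it is enough to show that $J=J^2$.

An element of $J$ is flat over $\partial Z_j$. By rotation invariance it is then flat over all of $\partial E_j$. So it is the sum of an element supported over $E_1\cup E_2$ and an element vanishing there. By Whitney's theorem on even functions \cite{Whi}, the first has the form $G(|z|^2,x)$ over $E_j$, where $G(u,x)$ is smooth and vanishes for $u\geq1$. Now use Tougeron's lemma \cite[Ch.~V, Lemme 2.4]{Tou}: a smooth function that is flat on a closed subset of a Euclidean domain is a product of two such functions. Apply it, with a partition of unity, to $G$ and the set $\{u\geq1\}$, and to the second summand and the set lying over $E_1\cup E_2\cup\overline{S\setminus(Z_1\cup Z_2)}$. After cutting off the factors within $\{R<\rho\}$, we see that both summands lie in $J^2$.
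\end{proof}

\section{The second-order obstruction to quantization}

Let $A$, $r$, $e$ be as in Proposition \ref{real}, and suppose that $(\A,\ast)$ is a second-order quantization of $A$. We regard $A$ as a subspace of $\A$. For $a\in\A$ we write $r_na$ for $r_n$ of the $\nu^0$-term of $a$.

Only the Jordan product $a\circ b=\frac12(a\ast b+b\ast a)$ will be used. In any associative algebra its associator equals $\frac14[b,[a,c]]$. Hence
\begin{equation}\label{ass}
(a\circ b)\circ c-a\circ(b\circ c)=\frac{\nu^2}4\{b,\{a,c\}\}\,.
\end{equation}

Call a pair $(n,t_0)$ {\it regular} if $|t_0|<2$ and $t_0$ is not one of the nodes $\pm\ep_n,\pm2\ep_n$. For such a pair let $N=\C[\![t-t_0,x]\!]$, with maximal ideal $\nn$, and let $\jmath:A\to N$ send $f$ to the Taylor series of $r_nf$ at $(t_0,0)$. By (a), this is a Poisson homomorphism for the bracket $4^n\{\,\cdot\,,\,\cdot\,\}_\Sigma$. Symmetrizing the Moyal product of this bracket gives the following product on $N[\nu]/(\nu^3)$, which also satisfies (\ref{ass}):
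$$
u\circ v=uv+\nu^2\mu(u,v)\,,\qquad \mu(u,v)=\frac{16^n}8\,\pi^{ij}\pi^{kl}\,\partial_i\partial_ku\;\partial_j\partial_lv\,.
$$
Here $\pi^{ij}$ is the constant Poisson tensor of $\Sigma$.

\begin{lemma}\label{LPhi}
For each regular pair there is a $\C[\nu]$-linear map $\Phi:\A\to N[\nu]/(\nu^3)$ that reduces to $\jmath$ modulo $\nu$ and satisfies $\Phi(a\circ b)=\Phi(a)\circ\Phi(b)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=\jmath^{-1}(\nn)$. The localization $A_{\mathfrak m}$ is the ring $\E$ of germs of smooth functions at $(t_0,0)\in\Omega$. Indeed, every germ is attained because $re=\mathrm{id}$. If $r_nf$ has zero germ, then (b) gives $f\,e(F)=0$, where the only nonzero term $F_n$ of $F$ is a sufficiently narrow bump function at $(t_0,0)$.

We first show that every symmetric Hochschild $2$-cocycle $A\times A\to N$ is a coboundary. Such a cocycle defines a commutative square-zero extension $\tilde A$ of $A$ by $N$. Localizing it at the preimage of $\mathfrak m$, we get an extension $0\to N\to\tilde\E\to\E\to0$. A choice of lifts of the coordinates makes $\tilde\E$ an algebra over $P=\C[t-t_0,x]$. Let $I\subset P$ be the ideal of the coordinates. They form a regular sequence in $\E$, so $\mathrm{Tor}_1^P(\E,P/I)=0$, and consequently $\mathrm{Tor}_1^P(\E,P/I^k)=0$ for all $k$. Therefore the sequences
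$$
0\to N/\nn^k\to\tilde\E/I^k\tilde\E\to\E/I^k\E=P/I^k\to0
$$
are exact. They are split, compatibly in $k$, by the $P$-algebra structure. In the limit we obtain a homomorphism from $\tilde A$ to the trivial square-zero extension of $N$ by $N$, which covers $\jmath$ and is the identity on the ideal $N$. Its second component trivializes the cocycle.

By (\ref{ass}), the symmetric part of $C_1$ is a cocycle. Hence there is a map $\Phi'=\jmath+\nu T_1$ with
$$
\Phi'(a\circ b)-\Phi'(a)\circ\Phi'(b)=\nu^2Q(a,b)
$$
for some symmetric $Q:A\times A\to N$. Both products satisfy (\ref{ass}) and $\jmath$ is Poisson. Comparing the associators therefore gives
$$
Q(a,b)\jmath(c)+Q(ab,c)=\jmath(a)Q(b,c)+Q(a,bc)\,.
$$
So $Q$ is a cocycle, and it is removed by adding a term $\nu^2T_2$ to $\Phi'$.
\end{proof}

Choose such a map for each regular pair and write $\Phi(a)=a_{[0]}+\nu a_{[1]}+\nu^2a_{[2]}$. Nothing is assumed about the dependence of $\Phi$ on the pair. All smoothness and all bounds will come from identities in $\A$, which the next lemma provides. Let $\pp\subset A$ be the ideal of those $f$ for which every $r_nf$ vanishes on the axis.

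\begin{lemma}\label{Lfac}
For $\ell\in\{1,\frac14\}$ there are elements $w$ and $w^{(n)}$, $n\geq n_0$, of $A$ with the following properties.
\begin{enumerate}
\item Near the segment $|t|\leq\ell/2$ of the axis, $r_nw=(\delta\theta)^4$ and $r_nw^{(n)}=1$.
\item Let $k\in\{2,3\}$ and $f\in A$, and suppose that $r_nf=O(|x|^k)$ for $|t|<\ell$ and all $n$. Then $wf$ and all $w^{(n)}f$ lie in $\pp^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a function $\kappa(t,x)$ that is even in $t$, equals $1$ near the segment, and has compact support in $\{|t|<\ell,\ |x|^2<\rho\}$. On the latter set, Taylor's formula with integral remainder gives $rf=\sum_{|\alpha|=k}x^\alpha G_\alpha$ with bounded sequences $G_\alpha$. Put $w=e(\delta\theta\kappa)^4$. By (b),
$$
wf=\sum_{|\alpha|=k}e\big((\delta\theta\kappa)^{4-k}G_\alpha\big)\prod_ie(\delta\theta\kappa\, x_i)^{\alpha_i}\in\pp^k\,.
$$

Now fix $n$ and replace the coordinate $p$ by $p+q\Lambda_1(t)+q^2\Lambda_2(t)$. This preserves the axis and turns (\ref{Bn}) into the conditions $F(j\ep,x)=F(-j\ep,x)$. If $\kappa$, $x_i$ and $G_\alpha$ are taken in the new coordinates, then $\kappa$, $\kappa x_i$ and $\kappa G_\alpha$ belong to $B_n$. Regard them as sequences with one nonzero term and put $w^{(n)}=e(\kappa)^4$. By (c), the same formula without the factors $\delta\theta$ holds modulo $(\ker r)^3\subset\pp^3$.
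\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We derive a contradiction from the existence of $\A$. Let $\kappa_0$ be a function of $(t^2,R)$ with compact support in $\Omega$, equal to $1$ near $\{|t|\leq1,\ R=0\}$. Put $f=e(\delta\kappa_0U^4)$, with $U^4$ from Lemma \ref{LU}. Then $r_nf=O(|x|^3)$ for all $n$.

\smallskip
{\it Step 1: the first order.} Let $v$ be any of the elements $w$, $w^{(n)}$ of Lemma \ref{Lfac} with $\ell=1$. Since $vf\in\pp^3$, there are finitely many $b_i,c_i,d_i\in\pp$ and an element $h\in\A$ with
$$
v\circ f=\sum_i(b_i\circ c_i)\circ d_i+\nu h\,.
$$
Apply $\Phi$ at a regular pair and take the coefficient of $\nu$. As $f_{[0]}\in\nn^3$ and $\jmath(\pp)\subset\nn$, we obtain
\begin{equation}\label{first}
v_{[0]}f_{[1]}\equiv h_{[0]}\pmod{\nn^2}\,.
\end{equation}
For $v=w^{(n)}$ this says that $f_{[1]}$ has the same $1$-jet as the function $G_n=r_nh\in B_n$, at all regular pairs $(n,t_0)$ with $|t_0|\leq\frac12$. For $v=w$ the element $h$ does not depend on $n$. So (\ref{first}) shows, by continuity at the nodes, that the $1$-jets of $(\delta\theta)^4G_n$ along the segment $|t|\leq\frac12$ are those of a bounded sequence. By (\ref{est}), the sequence $\delta^4G_n$ satisfies the hypothesis of Lemma \ref{Ljet}. Let $\tilde G$ be the sequence provided by that lemma and put
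$$
a=e(\delta^5\kappa_0)\circ f-\nu\, e(\delta\tilde G)\in\A\,.
$$
Then $r_na=\delta^6\kappa_0^2U^4_n$, and
\begin{equation}\label{a01}
a_{[0]}\in\nn^3\,,\qquad a_{[1]}\in\nn^2
\end{equation}
at every regular pair with $|t_0|\leq\frac14$.

\smallskip
{\it Step 2: the second order.} For these pairs let $\Gamma_n(t_0)$ denote the constant term of $a_{[2]}$. Let $v$ now be any of the elements $w$, $w^{(n)}$ of Lemma \ref{Lfac} with $\ell=\frac14$. As before,
\begin{equation}\label{id1}
v\circ a=\sum_i(b_i\circ c_i)\circ d_i+\nu h
\end{equation}
with new elements $b_i,c_i,d_i\in\pp$ and $h\in\A$. The analogue of (\ref{first}), together with (\ref{a01}), gives $h_{[0]}\in\nn^2$ at all regular pairs with $|t_0|<\frac14$. By continuity, every component of $rh$ is $O(|x|^2)$ for $|t|<\frac14$. So Lemma \ref{Lfac} applies once more, with $k=2$:
\begin{equation}\label{id2}
v\circ h=\sum_ib_i'\circ c_i'+\nu h'\,,\qquad b_i',c_i'\in\pp\,,\quad h'\in\A\,.
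\end{equation}
Apply $\Phi$, and take the coefficient of $\nu^2$ in (\ref{id1}) and the coefficient of $\nu$ in (\ref{id2}). The product $\Phi(b_i)\Phi(c_i)\Phi(d_i)$ vanishes modulo $\nn$, because each factor is then a multiple of $\nu$. In view of (\ref{a01}) we get
$$
v_{[0]}a_{[2]}\equiv\sum_i\mu\big(\jmath(b_ic_i),\jmath(d_i)\big)+h_{[1]}\,,\qquad v_{[0]}h_{[1]}\equiv h'_{[0]}\pmod\nn\,.
$$
Eliminate $h_{[1]}$. At the regular points of the axis with $|t|<\frac14$, the result is
\begin{equation}\label{Gam}
(r_nv)^2\,\Gamma_n=(r_nv)\,W_n+r_nh'\,,
\end{equation}
where
$$
W_n(t)=\frac{16^n}4\sum_i\pi^{jk}\pi^{ls}\,\partial_j(r_nb_i)\,\partial_l(r_nc_i)\,\partial_k\partial_s(r_nd_i)\Big|_{x=0}\,.
$$
The function $\Gamma_n$ does not depend on the choice of $v$, while $W_n$ and $h'$ do.

\smallskip
{\it Step 3: comparison of the two choices.} Take first $v=w^{(n)}$. By (\ref{Gam}), $\Gamma_n$ extends smoothly to $[-\frac18,\frac18]$ as $W_n+r_nh'$. By (\ref{Bn}), the term $r_nh'(t,0)$ takes equal values at $j\ep$ and $-j\ep$. The expression $W_n$ is invariant under linear symplectic substitutions such as $\psi_1$. Hence $W_n(\ep)=W_n(-\ep)$.

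The substitution $\psi_2$ preserves all first and second derivatives at $x=0$, except that it adds $2\partial_p$ to $\partial_q^2$. Moreover, $\sum_ir_n(b_ic_id_i)=r_na$ near the segment. Therefore
\begin{align*}
W_n(2\ep)-W_n(-2\ep)&=\frac{16^n}2\sum_i\partial_p(r_nb_i)\,\partial_p(r_nc_i)\,\partial_p(r_nd_i)\Big|_{(-2\ep,0)}\\
&=\frac{16^n}{12}\,\partial_p^3(r_na)(-2\ep,0)\,.
\end{align*}
By Lemma \ref{LU}, the last derivative equals $48\,\delta^6\ep^2$. Thus
\begin{equation}\label{jump}
\D\Gamma_n=4\cdot16^n\,\delta_n^6\,\ep_n^2\,.
\end{equation}

Take now $v=w$. The elements $b_i,c_i,d_i,h'$ no longer depend on $n$, and $r$ takes values in bounded sequences. So (\ref{Gam}) shows that the sequence $16^{-n}(\delta\theta)^8\Gamma_n$ is bounded on $[-\frac18,\frac18]$. Since each $\Gamma_n$ is smooth there, (\ref{est}) yields
$$
|\D\Gamma_n|\leq C\cdot16^n\,\delta_n^{-8}\,\ep_n^3
$$
with $C$ independent of $n$. Together with (\ref{jump}) this gives $4e^{-14n^2}\leq Ce^{-n^3}$ for all $n\geq n_0$, which is false.
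\end{proof}

\section{The character and the three-dimensional case}

For the canonical quantization of \cite{ES1} one has $\Delta=\xi+\nu^2\Delta_2+\cdots$. The {\it character} of $(M,\lambda)$ is the class of $\chi=-24\Delta_2^\ast1$ modulo $\mathrm{Im}\,\xi$, the adjoint being taken with respect to $\lambda\wedge(d\lambda)^m$. The {\it $\chi$-periods} are the integrals of $\chi\lambda$ over closed characteristics. Their geometric meaning was left as a question in \cite[Sec.~5]{ES1}.

We use the existence of the canonical trace in symplectic deformation quantization, due to Fedosov and Nest--Tsygan, in the following form: a differential equivalence between the Moyal products of two Darboux charts on a ball preserves the Liouville integral of compactly supported functions. This follows from Karabegov's uniqueness theorem for normalized traces, see \cite[Sec.~3]{GR}.

\begin{theorem}
Let $(\ast,\Delta)$ be any of the Fedosov quantizations of a contact manifold constructed in \cite{ES1}. There is $\varrho=1+\nu\varrho_1+\cdots\in C^\infty(M)[\![\nu]\!]$ with $\Delta^\ast\varrho=0$. In particular, the character and all $\chi$-periods of every contact manifold vanish.
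\end{theorem}

\begin{proof}
Take a Darboux box $I\times V$ with $\xi=\partial_t$. The flat connection of the chart gives the Moyal product on $t$-independent functions. By \cite[Thm.~3.4, Cor.~4.5]{ES1}, Fedosov connections with cohomologous curvatures have conjugate algebras of flat sections, and these algebras are identified with the kernels of the respective operators $\Delta$. So on the box there is a formal differential operator $G=1+O(\nu)$ that maps the Moyal algebra $C^\infty(V)[\![\nu]\!]$ isomorphically onto $\ker\Delta$. The operator $\Delta G$ annihilates all $t$-independent functions. Hence $\Delta G=\tilde G\xi$ for a unique $\tilde G=1+O(\nu)$. Define $\varrho$ on the box by $\tilde G^\ast\varrho=1$. Then $G^\ast\Delta^\ast\varrho=-\xi1=0$, so $\Delta^\ast\varrho=0$.

Let $G'$ and $\tilde G'$ come from a second box. On a small box in the overlap put $K=G^{-1}G'$ and $\tilde K=\tilde G^{-1}\tilde G'$, so that $\xi K=\tilde K\xi$. Write $K=K_0+K_1\xi$, where $K_0$ contains no $t$-derivatives. Since $K$ preserves $\ker\xi$, the operator $K_0$ is independent of $t$, and $\tilde K=K_0+\xi K_1$. Moreover, $K_0$ is an equivalence of two Moyal products, so $K_0^\ast1=1$. It follows that $\tilde G'^\ast\varrho=\tilde K^\ast1=1$. Thus the local definitions of $\varrho$ agree.

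For the canonical quantization, the coefficient of $\nu^2$ in $\Delta^\ast\varrho=0$ reads $\Delta_2^\ast1=\xi\varrho_2$. Hence $\chi\in\mathrm{Im}\,\xi$.
\end{proof}

Finally, the construction of Sec.~4 needs two transverse dimensions for the surface $S$ and two more for $(p,q)$. In dimension three there is the following elementary partial result in the opposite direction.

\begin{proposition}
Let $(M,\lambda)$ be a closed connected contact three-manifold. Suppose that $\lambda$ is real analytic, or that no closed characteristic has the identity as its return map. Then $A(M,\lambda)$ has a formal deformation quantization.
\end{proposition}

\begin{proof}
If the bracket vanishes identically, take the undeformed product. Otherwise $\{f,h\}\neq0$ at some point, for some real observables $f,h$. This function is invariant, so $df\wedge dh\neq0$ on the closure of the orbit through that point. The closure is then a compact component of the regular part of a fibre of $(f,h)$, that is, a closed characteristic. Its return map preserves the local coordinates $f,h$ and so is the identity. We are therefore in the analytic case. The Reeb flow is periodic on an open set, hence on all of $M$. Averaging a contact connection over the flow makes it invariant, and then $\Delta=\xi$ by \cite[Sec.~5]{ES1}.
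\end{proof}

We do not know whether the conclusion holds for every smooth contact form in dimension three.

\end{document}
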